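\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage}
\usepackage{amsthm,amsfonts,amssymb,amsmath}
\usepackage{enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bX}{\mathbb{X}}
\newcommand{\bY}{\mathbb{Y}}
\newcommand{\bV}{\mathbb{V}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bfV}{\mathbf{V}}
\newcommand{\sV}{\mathsf{V}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\abs}{\mathrm{abs}}
\DeclareMathOperator{\Spf}{Spf}
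\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Vrt}{Vert}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\charpol}{charpol}

\begin{document}

\title{Maximal lattices and unitary special cycles at ramified primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Shi's theorem on the support, dimension and irreducibility of special cycles on ramified unitary Rapoport--Zink spaces. The irreducible components are identified with the maximal lattices containing one explicit lattice. We then deduce the dimension formula on Shimura varieties without using uniformization.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns special cycles on the Pappas model \cite{P} for $\mathrm{U}(1,n-1)$ at a ramified prime. Shi \cite{Shi} determined their reduced loci, following the work of Kudla and Rapoport \cite{KR1,KR2} at inert primes. We give a simpler proof of his main theorem, in both its local and its global form.

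\subsection{Local results}\label{subsec:local}
Let $p$ be odd and let $F/F_0$ be a ramified quadratic extension of finite extensions of $\Q_p$. Choose a uniformizer $\pi$ of $F$ with $\pi_0=\pi^2\in F_0$. Write $\breve F$ for the completed maximal unramified extension of $F$ and $\bar k$ for its residue field. Let $\cN$ be the relative Rapoport--Zink space of signature $(1,n-1)$, and let $(\bV,h)$ be its $n$-dimensional Hermitian space of special homomorphisms. Each $\Oo_F$-lattice $L\subset\bV$ defines a special cycle $\cZ(L)\subset\cN$. By \cite{RTW}, $\cN_\red$ has strata $\cN^o_\Lambda$ indexed by the \emph{vertex lattices} of $\bV$. These are the lattices with $\pi\Lambda\subseteq\Lambda^\sharp\subseteq\Lambda$, where $\sharp$ denotes the dual for $h$.

Fix a Jordan splitting of $L$ into $\pi^\lambda$-modular lattices $L_\lambda$. Let $L_{\geq t}$ be the sum of the $L_\lambda$ with $\lambda\geq t$, and put
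\[
U_t=L_{\geq t}\otimes_{\Oo_F}F,\qquad m=\dim U_1,\qquad
\fd(L)=\begin{cases}
m-1&\text{for $m$ odd},\\
m&\text{for $m$ even and $U_1$ split},\\
m-2&\text{for $m$ even and $U_1$ non-split}.
\end{cases}
\]
Here a space $U$ of dimension $d$ is \emph{split} if $(-1)^{d(d-1)/2}\det U$ is a norm from $F$. Let $n_{\mathrm{odd}}$ (resp.\ $n_{\mathrm{even}}$) be the total rank of the $L_\lambda$ with $\lambda\geq2$ odd (resp.\ even).

\begin{theorem}[{\cite[Theorem 1.2]{Shi}}]\label{thm:local}
Let $L\subset\bV$ be a lattice of rank $n$.
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item $\cZ(L)\neq\emptyset$ exactly when $L$ is integral, that is, $h(L,L)\subseteq\Oo_F$.
\item $\cZ(L)_\red$ is the union of the strata $\cN^o_\Lambda$ with $L\subseteq\Lambda^\sharp$.
\item For integral $L$, all irreducible components of $\cZ(L)_\red$ have dimension $\frac12\fd(L)$.
\item For integral $L$, the scheme $\cZ(L)_\red$ is irreducible exactly when $n_{\mathrm{odd}}=0$ and either $n_{\mathrm{even}}\leq1$, or $n_{\mathrm{even}}=2$ with $U_2$ non-split.
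\end{enumerate}
\end{theorem}

The substance lies in (iii) and (iv). The proof of (iii) in \cite{Shi}, modelled on \cite[\S4]{KR1}, enlarges a vertex lattice one step at a time along isotropic lines in an auxiliary quadratic space. A length estimate leaves four boundary cases to be examined. Part (iv) is then derived from (iii), a list of normal forms and a matrix computation.

We replace these arguments by one observation. Call a lattice \emph{almost integral} if $h$ takes values in $\pi^{-1}\Oo_F$ on it, and \emph{maximal} if it is maximal with this property. After splitting off $L_0$, the lattice $\pi^{-1}L$ is almost integral, and for a vertex lattice $\Lambda$ we have
\[
L\subseteq\Lambda^\sharp\quad\Longleftrightarrow\quad\Lambda+\pi^{-1}L\ \text{ is almost integral}.
\]
This gives a bijection (Theorem \ref{thm:A})
\begin{equation}\label{eq:bijection}
\{\text{irreducible components of }\cZ(L)_\red\}\longleftrightarrow
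\{\text{maximal lattices in $U_1$ containing }\pi^{-1}L_{\geq1}\}.
\end{equation}
No induction on the type is needed, and the cases in (iii) and (iv) merge: the dimension is the Witt index of $U_1$, and irreducibility means that $U_2$ is anisotropic. Apart from Dieudonn\'e theory, we use only the stratification of $\cN_\red$ and the classification of Hermitian spaces and lattices in \cite{J}. Both are also inputs of \cite{Shi}.

The observation has two close precursors. At inert primes, Vandenbergen \cite{Van} shows that $x\in\Lambda^\sharp$ implies $p^{-1}x\in\Lambda$ when $x$ has positive valuation and $\Lambda$ has maximal type. He combines this with equidimensionality to describe the cycles recursively and to reprove the irreducibility criterion of \cite{KR1}. In \cite[\S3.5]{Shi}, after (iii) has been proved, the summand $\pi^{-1}L_1$ is adjoined to a vertex lattice of the largest possible type. The difference here is that we adjoin all of $\pi^{-1}L_{\geq1}$ to a vertex lattice of arbitrary type, and this proves equidimensionality. Maximal lattices and their structure are classical, going back to Eichler and, for Hermitian forms, to Shimura \cite{Shim}. We reprove the little that we need. For (ii) we follow the standard argument of \cite{KR1,Shi}.

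\subsection{Global results}\label{subsec:global}
Now let $F/F_0$ be a CM extension of number fields, $\Phi$ a CM type and $\varphi_0\in\Phi$. As in \cite{Shi}, suppose that some finite place of $F_0$ ramifies in $F$, and that all such places are odd and unramified over $\Q$. Let $V$ be a Hermitian space containing a self-dual lattice, of signature $(n-1,1)$ at $\varphi_0$ and $(n,0)$ at the other elements of $\Phi$. Let $\cM$ be the associated integral model of \cite[\S6]{RSZ2}. It is defined over $\Oo_E$, where the reflex field $E$ contains $F$ through $\varphi_0$.

A totally positive definite Hermitian $n\times n$ matrix $T$ over $\Oo_F$ defines a special cycle $\cZ(T)\to\cM$ and a Hermitian space $V_T$. Let $\Diff(T,V)$ be the set of finite places of $F_0$ at which $V$ and $V_T$ are not isometric.

\begin{theorem}[{\cite[Theorem 1.4]{Shi}}]\label{thm:global}
Suppose that $\Diff(T,V)=\{v_0\}$ with $v_0$ ramified in $F$. Let $L_{v_0}$ be the $\Oo_{F,v_0}$-lattice with Gram matrix $T$. Then $\cZ(T)$ is nonempty and lies over the basic loci at the places of $E$ above $v_0$, and $\cZ(T)_\red$ has pure dimension $\frac12\fd(L_{v_0})$.
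\end{theorem}

Shi deduces this from two intermediate results: an isomorphism between absolute and relative Rapoport--Zink spaces, and a uniformization theorem \cite[Theorems 1.1 and 1.3]{Shi}. We neither use nor reprove them. Dimension can be read from complete local rings, so the Serre--Tate theorem replaces uniformization. Dimension is also unchanged by perfection, so absolute and relative objects need only be compared over perfect rings, where the comparison is linear algebra.

Section \ref{sec:RZ} recalls the stratification and makes this comparison. Section \ref{sec:local} proves Theorem \ref{thm:local} and depends only on \S\ref{subsec:relative}. Section \ref{sec:Sh} recalls $\cM$, and Section \ref{sec:global} proves Theorem \ref{thm:global}.

\section{Rapoport--Zink spaces}\label{sec:RZ}

In this section and the next the notation is that of \S\ref{subsec:local}. Dieudonn\'e theory is covariant, and $\sigma$ is the Frobenius of $\breve F_0/F_0$. The Rosati involution of every polarization is required to induce conjugation on $\Oo_F$. For a homomorphism $y\colon Y\to X$ of principally polarized objects we put $y^*=\lambda_Y^{-1}\circ y^\vee\circ\lambda_X$.

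\subsection{The relative space and its stratification}\label{subsec:relative}
A \emph{relative triple} $(X,\iota,\lambda)$ of rank $n$ consists of a supersingular strict formal $\Oo_{F_0}$-module $X$ of dimension $n$ and relative height $2n$, an extension $\iota$ of the action to $\Oo_F$, and a principal polarization $\lambda$. We impose the Kottwitz and wedge conditions of signature $(1,n-1)$ on $\mathfrak L=\Lie X$. We need them only over $\bar k$-algebras, where they read
\begin{equation}\label{eq:signature}
\charpol(\iota(\pi)\mid\mathfrak L)=s^n,\qquad\text{and}\qquad\wedge^2(\iota(\pi)\mid\mathfrak L)=0\ \text{ if }n\geq3.
\end{equation}
Fix relative triples $\bX$ and $\bY$ over $\bar k$ of ranks $n$ and $1$. The formal scheme $\cN$ over $\Spf\Oo_{\breve F}$ classifies relative triples $X$ of rank $n$ with an $\Oo_F$-linear quasi-isogeny $\varrho\colon X\to\bX$ over the special fiber that respects the polarizations.

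The relative Dieudonn\'e module $M(\bX)$ has a Verschiebung $\bfV$ and a perfect alternating form $\langle\,,\rangle$. On $N=M(\bX)\otimes\Q$ put $\tau=\pi\bfV^{-1}$, and choose $\delta\in\Oo_{\breve F_0}^\times$ with $\delta^\sigma=-\delta$. Then $C=N^\tau$ is an $n$-dimensional $F$-vector space with the Hermitian form
\[
(x,y)=\delta\bigl(\langle\pi x,y\rangle+\pi\langle x,y\rangle\bigr).
\]
A point $z=(X,\varrho)\in\cN(\bar k)$ gives a lattice $M_z=\varrho(M(X))\subset N$. The \emph{type} of a vertex lattice $\Lambda\subset C$ is the length $t(\Lambda)$ of $\Lambda/\Lambda^\sharp$.

\begin{theorem}[{\cite[Proposition 4.1 and Theorem 1.1]{RTW}}]\label{thm:RTW}\leavevmode
\begin{enumerate}[leftmargin=*,label=(\roman*)]
\item For each $z\in\cN(\bar k)$ there is a vertex lattice $\Lambda(z)$ with $M_z\cap C=\Lambda(z)^\sharp$.
\item For each vertex lattice $\Lambda$, the points with $\Lambda(z)=\Lambda$ form a nonempty locally closed subvariety $\cN^o_\Lambda$ of $\cN_\red$. Its closure $\cN_\Lambda$ is irreducible of dimension $t(\Lambda)/2$, and is the union of the $\cN^o_{\Lambda'}$ with $\Lambda'\subseteq\Lambda$.
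\end{enumerate}
\end{theorem}

The paper \cite{RTW} is written for $F_0=\Q_p$. For general $F_0$ see \cite[\S3]{HLSY} and the self-dual case of \cite[\S2.2]{HLS}, whose vertex lattices are the duals of ours. For $n=1$ there is just one point and one vertex lattice.

\subsection{Comparison over perfect rings}
This subsection is used only for Theorem \ref{thm:global}.

\begin{lemma}\label{lem:Hodge}
Let $K/\Q_p$ be finite with uniformizer $\varpi$. Let $X$ be a $p$-divisible group of height $n[K:\Q_p]$ with $\Oo_K$-action over a $\bar k$-algebra $R$, and let $D$ be its Dieudonn\'e crystal evaluated at $R$. Let $\psi$ embed the residue field of $K$ into $\bar k$. If the $\psi$-eigenspace $\Lie_\psi X$ has rank $na$ and is killed by $\varpi^a$, then $\ker(D_\psi\to\Lie_\psi X)=\varpi^aD_\psi$.
\end{lemma}

\begin{proof}
At a geometric point, the $\psi$-part of the Dieudonn\'e module is free of rank $n$ over a discrete valuation ring with uniformizer $\varpi$. So the fibers of $D_\psi/\varpi^aD_\psi$ have dimension at most $na$. This module surjects onto the projective module $\Lie_\psi X$ of rank $na$, and the kernel vanishes by Nakayama's lemma.
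\end{proof}

Assume now that $F_0/\Q_p$ is unramified of degree $f$. Let $\phi$ be the Witt vector Frobenius, so that $\sigma=\phi^f$. For $i\in\Z/f\Z$, a subscript $i$ denotes the summand on which $\Oo_{F_0}\subset W(\bar k)$ acts through $\phi^i$. An \emph{absolute triple} of rank $n$ over a $\bar k$-algebra is a $p$-divisible group $X$ of height $2nf$ and slope $\frac12$, with an $\Oo_F$-action and a principal polarization. We require that $\Lie_0X$ satisfy \eqref{eq:signature}, and that $\Lie_iX$ have rank $n$ and be killed by $\pi$ for $i\neq0$. As morphisms between triples of either kind we allow all $\Oo_F$-linear homomorphisms.

The functor below is the contraction used in \cite{Mih,KRZ,LL,Shi,LMZ}, restricted to perfect rings.

\begin{proposition}\label{prop:perfect}
Over a perfect $\bar k$-algebra $R$ there is an $\Oo_F$-linear equivalence $X\mapsto X^\rel$ from absolute to relative triples. It preserves ranks and commutes with base change and with $y\mapsto y^*$.
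\end{proposition}

\begin{proof}
For a uniformizer $c$ of $F_0$, let a \emph{$c$-module} of rank $n$ consist of:
\begin{itemize}[leftmargin=*]
\item a projective $W(R)$-module $P$ of rank $2n$, with an $\Oo_F$-action extending that of $\Oo_{F_0}\subset W(R)$;
\item an injective $\sigma^{-1}$-linear operator $\bfV$ of slope $\frac12$ commuting with $\Oo_F$, such that $pP\subseteq\bfV P$ and $P/\bfV P$ is a projective $R$-module satisfying \eqref{eq:signature};
\item a perfect alternating form with $\langle\pi x,y\rangle=-\langle x,\pi y\rangle$ and $\langle\bfV x,\bfV y\rangle=c\langle x,y\rangle^{\sigma^{-1}}$.
\end{itemize}
Relative Dieudonn\'e theory identifies relative triples with $\pi_0$-modules (\cite[Theorem 1.1]{ACZ}, and \cite[\S11]{Mih} for polarizations).

By Gabber's theorem \cite[Theorem D]{Lau}, $p$-divisible groups over $R$ are equivalent to Dieudonn\'e modules over $W(R)$. The module of an absolute triple is an orthogonal sum $M=\bigoplus M_i$. Its Verschiebung $\sV$ satisfies $\Lie_iX=M_i/\sV M_{i+1}$ and $\langle\sV x,\sV y\rangle=p\langle x,y\rangle^{\phi^{-1}}$. By Lemma \ref{lem:Hodge}, the conditions at $i\neq0$ say that $\sV M_{i+1}=\pi M_i$. Thus all arrows but the last in
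\[
M_0=M_f\xrightarrow{\pi^{-1}\sV}M_{f-1}\xrightarrow{\pi^{-1}\sV}\cdots\xrightarrow{\pi^{-1}\sV}M_1\xrightarrow{\ \sV\ }M_0
\]
are semilinear bijections, and the one with target $M_i$ scales the form by the unit $-p/\phi^i(\pi_0)$. The composite $\bfV=\pi^{1-f}\sV^f$ has cokernel $\Lie_0X$, and it has slope $\frac12$ exactly when $\sV$ does. So $(M_0,\bfV)$ is a $c$-module for $c=p^f(-\pi_0)^{1-f}$.

Conversely, given a $c$-module $M_0$, define $M_1,\dots,M_{f-1}$ as its Frobenius twists, with the forms scaled as above. Take the bijections in the diagram to be the tautological ones, and let $\bfV$ determine the last arrow. This is a quasi-inverse construction.

Finally, by Lang's theorem there is $\mu\in W(\bar k)^\times$ with $c\mu=\pi_0\mu^{\sigma^{-1}}$. Multiplying all forms by $\mu$ turns $c$-modules into $\pi_0$-modules and does not change adjoints.
\end{proof}

\section{Local special cycles}\label{sec:local}

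\subsection{Hermitian lattices and maximal lattices}
All Hermitian spaces are nondegenerate, and the form is written $h$. A lattice $P$ is \emph{$\pi^\lambda$-modular} if $P=\pi^\lambda P^\sharp$, the dual being taken in $P\otimes F$. Let $H(i)$ be the lattice with a basis of two isotropic vectors $e,e'$ such that $h(e,e')=\pi^i$. We use three standard facts.

\begin{enumerate}[leftmargin=*,label=(L\arabic*)]
\item\label{L1} Every lattice has a Jordan splitting. A $\pi^\lambda$-modular lattice has an orthogonal basis if $\lambda$ is even, and is an orthogonal sum of copies of $H(\lambda)$ if $\lambda$ is odd \cite[\S4 and Proposition 8.1]{J}.
\item\label{L2} If $P\subseteq\Lambda$ is $\pi^\lambda$-modular and $h(P,\Lambda)\subseteq\pi^\lambda\Oo_F$, then $P$ is an orthogonal summand of $\Lambda$. Indeed, the orthogonal projection of $\Lambda$ to $P\otimes F$ lies in $\pi^\lambda P^\sharp=P$.
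\item\label{L3} A space is anisotropic exactly when it has dimension at most $1$ or is a non-split plane. This follows from the classification by dimension and determinant \cite[Theorem 3.1]{J}.
\end{enumerate}
Write $\ind U$ for the Witt index of $U$. By \ref{L3},
\begin{equation}\label{eq:d}
\fd(L)=2\ind U_1 .
\end{equation}

\begin{lemma}\label{lem:selfdual}
Every integral lattice lies in a self-dual lattice.
\end{lemma}

\begin{proof}
Decompose it by \ref{L1}. Divide the generator of each $\pi^{2a}$-modular line by $\pi^a$, and one basis vector of each $H(i)$ by $\pi^i$.
\end{proof}

\begin{definition}
A lattice $\Gamma$ of full rank in a space $U$ is \emph{almost integral} if $h(\Gamma,\Gamma)\subseteq\pi^{-1}\Oo_F$. It is \emph{maximal} if moreover no larger lattice is almost integral.
\end{definition}

Vertex lattices are almost integral. Every almost integral $\Gamma$ lies in a maximal lattice, because its almost integral overlattices are contained in $\pi^{-1}\Gamma^\sharp$.

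\begin{lemma}\label{lem:maximal}
A maximal lattice $\Gamma\subset U$ is a vertex lattice of type $2\ind U$.
\end{lemma}

\begin{proof}
Take a Jordan splitting $\Gamma=\Gamma_{-1}\perp\Gamma_0\perp\Gamma_{\geq1}$. Dividing $\Gamma_{\geq1}$ by $\pi$ keeps the lattice almost integral, so $\Gamma_{\geq1}=0$. Hence $\Gamma^\sharp=\pi\Gamma_{-1}\perp\Gamma_0$, and $\Gamma$ is a vertex lattice of type $\rank\Gamma_{-1}$. An isotropic $e\in\Gamma_0\smallsetminus\pi\Gamma_0$ would give the larger almost integral lattice $\Gamma+\Oo_F\pi^{-1}e$. So $\Gamma_0\otimes F$ is anisotropic, while $\Gamma_{-1}\otimes F$ is hyperbolic by \ref{L1}. Therefore $\rank\Gamma_{-1}=2\ind U$.
\end{proof}

\subsection{Special cycles}
The space of special homomorphisms is $\bV=\Hom_{\Oo_F}(\bY,\bX)\otimes\Q$, with the form $h(x,y)=y^*x\in F$. For a lattice $L\subset\bV$ of rank $n$, the cycle $\cZ(L)$ is the closed formal subscheme of $\cN$ on which every $\varrho^{-1}\circ x$, $x\in L$, lifts to a homomorphism from the canonical lifting of $\bY$ (of signature $(0,1)$) to $X$.

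The module $M(\bY)$ has rank one over $\Oo_{\breve F}$, and $\bfV M(\bY)=\pi M(\bY)$. By Lang's theorem it has a $\tau$-fixed generator $u$, and $(u,u)$ is a unit because the polarization is principal. Elements of $\bV$ are the $\breve F$-linear maps $\breve Fu\to N$ commuting with $\tau$. Hence $x\mapsto x(u)$ is an isomorphism $\bV\cong C$, and
\[
(x(u),y(u))=(y^*x(u),u)=h(x,y)\,(u,u).
\]
Scaling a form by a unit does not change duals, so we may identify the vertex lattices of $\bV$ and $C$.

Let $\Vrt(L)$ be the set of vertex lattices $\Lambda$ with $L\subseteq\Lambda^\sharp$. It is finite, since its members satisfy
\begin{equation}\label{eq:chain}
L\subseteq\Lambda^\sharp\subseteq\Lambda\subseteq L^\sharp .
\end{equation}

\begin{proposition}\label{prop:strata}
Parts (i) and (ii) of Theorem \ref{thm:local} hold. The map $\Lambda\mapsto\cN_\Lambda$ is a bijection from the maximal elements of $\Vrt(L)$ to the irreducible components of $\cZ(L)_\red$.
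\end{proposition}

\begin{proof}
A point $z\in\cN(\bar k)$ lies on $\cZ(L)$ exactly when $x(u)\in M_z\cap C=\Lambda(z)^\sharp$ for all $x\in L$. This is (ii). If $\Vrt(L)\neq\emptyset$, then $L$ is integral by \eqref{eq:chain}. The converse follows from Lemma \ref{lem:selfdual}, which proves (i). Finally, $\cZ(L)_\red$ is closed, so it is the finite union of the irreducible varieties $\cN_\Lambda$, $\Lambda\in\Vrt(L)$. By Theorem \ref{thm:RTW}(ii), $\cN_\Lambda\subseteq\cN_{\Lambda'}$ is equivalent to $\Lambda\subseteq\Lambda'$.
\end{proof}

For the rest of the section $L$ is integral.

\begin{theorem}\label{thm:A}
The maximal elements of $\Vrt(L)$ are the lattices $L_0\perp\Gamma$, where $\Gamma$ is a maximal lattice in $U_1$ containing $\pi^{-1}L_{\geq1}$. They all have type $2\ind U_1$.
\end{theorem}

\begin{theorem}\label{thm:B}
There is exactly one such $\Gamma$ if and only if $U_2$ is anisotropic.
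\end{theorem}

These two statements complete the proof of Theorem \ref{thm:local}. With Proposition \ref{prop:strata} and \eqref{eq:d}, Theorem \ref{thm:A} gives \eqref{eq:bijection} and (iii). For (iv), note that $n_{\mathrm{odd}}>0$ makes $U_2$ isotropic by \ref{L1}. If $n_{\mathrm{odd}}=0$, then $\dim U_2=n_{\mathrm{even}}$. So by \ref{L3} the condition in (iv) says precisely that $U_2$ is anisotropic.

\subsection{Proof of Theorem \ref{thm:A}}
Put $Q=\pi^{-1}L_{\geq1}$, and let $\Gamma\supseteq Q$ be a maximal lattice in $U_1$. By Lemma \ref{lem:maximal}, $L_0\perp\Gamma$ is a vertex lattice of type $2\ind U_1$. It belongs to $\Vrt(L)$, because $h(L_{\geq1},\Gamma)\subseteq\pi h(\Gamma,\Gamma)\subseteq\Oo_F$.

Now let $\Lambda\in\Vrt(L)$ be arbitrary. By \eqref{eq:chain} and \ref{L2}, $\Lambda=L_0\perp\Lambda'$ with $\Lambda'\subset U_1$. The three sets
\[
h(\Lambda',\Lambda'),\qquad h(Q,\Lambda'),\qquad h(Q,Q)
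\]
lie in $\pi^{-1}\Oo_F$: the first because $\Lambda$ is a vertex lattice, the second because $L\subseteq\Lambda^\sharp$, and the third because $h(L_{\geq1},L_{\geq1})\subseteq\pi\Oo_F$. So $\Lambda'+Q$ is almost integral and lies in a maximal lattice $\Gamma$. Thus every element of $\Vrt(L)$ is contained in one of the lattices $L_0\perp\Gamma$. There are no strict inclusions among these, so they are exactly the maximal elements. \qed

\subsection{Proof of Theorem \ref{thm:B}}
The lattice $\pi^{-1}L_1$ is $\pi^{-1}$-modular. By \ref{L2} it splits off from every almost integral lattice containing it. So we must count the maximal lattices in $U_2$ that contain $\pi^{-1}L_{\geq2}$. This last lattice is integral, so there is at least one.

Suppose that $U_2$ is isotropic. Choose a self-dual lattice $B\supseteq\pi^{-1}L_{\geq2}$ in $U_2$ by Lemma \ref{lem:selfdual}, an isotropic $e\in B\smallsetminus\pi B$, and $g\in B$ with $h(e,g)=1$. Then $e'=g-\frac12h(g,g)e\in B$ is isotropic and $h(e,e')=1$. Both $B+\Oo_F\pi^{-1}e$ and $B+\Oo_F\pi^{-1}e'$ are almost integral, so each lies in a maximal lattice. These two maximal lattices differ, since $h(\pi^{-1}e,\pi^{-1}e')=-\pi_0^{-1}\notin\pi^{-1}\Oo_F$.

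Conversely, suppose that $U_2$ contains two distinct maximal lattices $\Gamma$ and $\Gamma'$. Their sum is not almost integral, so $c=h(x,y)\notin\pi^{-1}\Oo_F$ for some $x\in\Gamma$ and $y\in\Gamma'$. Both $h(x,x)$ and $h(y,y)$ lie in $F_0\cap\pi^{-1}\Oo_F=\Oo_{F_0}$. Hence the negative of the Gram determinant of $x,y$ is
\[
c\bar c-h(x,x)h(y,y)\in c\bar c\,(1+\pi_0\Oo_{F_0}).
\]
Since $p$ is odd, $1+\pi_0\Oo_{F_0}$ consists of squares, so this is a nonzero norm. Thus $x$ and $y$ span a split plane, and $U_2$ is isotropic. \qed

\section{Integral models of unitary Shimura varieties}\label{sec:Sh}

We return to the notation of \S\ref{subsec:global} and recall the moduli problem of \cite[\S6]{RSZ2}, with the conventions of \cite[\S4]{Shi}. Put $r_{\varphi_0}=1$, $r_\varphi=0$ for $\varphi\in\Phi\smallsetminus\{\varphi_0\}$, and $r_{\bar\varphi}=n-r_\varphi$.

The Deligne--Mumford stack $\cM$ is of finite type over $\Oo_E$. It classifies pairs $(A_0,A)$ of principally polarized abelian schemes with $\Oo_F$-action. Here $A_0$ has CM type $\overline\Phi$ and is a point of a fixed nonempty stack $\cM_0^\xi$, which is finite and \'etale over $\Oo_E$. The following conditions are imposed.

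\begin{enumerate}[leftmargin=*,label=(H\arabic*)]
\item\label{H1} \emph{The Kottwitz condition.} Each $b\in\Oo_F$ has characteristic polynomial $\prod_\varphi(s-\varphi(b))^{r_\varphi}$ on $\Lie A$.

\item\label{H2} \emph{The wedge and Eisenstein conditions} \cite[\S5.2]{RSZ2}. We need them only over $\bar k$-algebras, where $\bar k$ is an algebraic closure of the residue field at a place $\nu\mid p$ of $E$ above a ramified place $v_0$. Lie algebras then decompose according to pairs $(w,\psi)$, where $w\mid p$ is a place of $F$ and $\psi$ embeds its residue field into $\bar k$. Let $\varpi_w$ be a uniformizer at $w$ and put $a_{w,\psi}=\rank\Lie_{w,\psi}A_0$, which is $1$ if $w\mid v_0$. By \ref{H1}, $\Lie_{w,\psi}A$ has rank $na_{w,\psi}$. The conditions say that it satisfies \eqref{eq:signature} for the pair induced by $\varphi_0$, and is killed by $\varpi_w^{a_{w,\psi}}$ for every other pair.

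\item\label{H3} \emph{The sign condition} \cite[Appendix A]{RSZ1}. At each geometric point and for each finite place $v$ of $F_0$ that does not split in $F$,
\[
\varepsilon_v\cdot\inv_v(A_0,A)=\inv_v(V).
\]
Here $\inv_v$ is the class of $(-1)^{n(n-1)/2}\det$ in $F_{0,v}^\times/\mathrm{Nm}\,F_v^\times=\{\pm1\}$. For $(A_0,A)$ it is taken on the Hermitian space of $F$-linear maps between the $v$-parts of the rational Tate modules. If $v$ divides the characteristic, one uses rational Dieudonn\'e modules instead and computes the determinant on a Frobenius-fixed generator of the top exterior power. The sign $\varepsilon_v$ is $-1$ if the point lies over a place of $E$ above $v$, and $1$ otherwise.
\end{enumerate}

A point in characteristic $p$ is \emph{basic} if $A[w^\infty]$ is isoclinic for all $w\mid p$.

\section{Global special cycles}\label{sec:global}

The stack $\cZ(T)$ classifies $(A_0,A,\bx)$, where $(A_0,A)$ is a point of $\cM$ and $\bx=(x_1,\dots,x_n)$ is a tuple in $\Hom_{\Oo_F}(A_0,A)$ with Gram matrix $(x_j^*x_i)=T$. It is finite and unramified over $\cM$; cf.\ \cite[Proposition 2.9]{KR2}. We assume the hypotheses of Theorem \ref{thm:global}.

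\subsection{Support}
The first assertion below is proved as in \cite[Lemma 2.21 and Proposition 2.22]{KR2}.

\begin{proposition}\label{prop:support}
Every geometric point of $\cZ(T)$ is basic and lies over a place $\nu\mid v_0$ of $E$. Every such $\nu$ occurs.
\end{proposition}

\begin{proof}
The $x_i$ form a basis with Gram matrix $T$ of each space in \ref{H3}, and they are Frobenius-fixed in the Dieudonn\'e case. So $\inv_v(A_0,A)=\inv_v(V_T)$. Since $\Diff(T,V)=\{v_0\}$, condition \ref{H3} holds exactly when the point lies over some $\nu\mid v_0$.

As $\det T\neq0$, the map $\bx\colon A_0^n\to A$ is an isogeny. Each $A_0[w^\infty]$ has height $[F_w:\Q_p]$ and an action of $\Oo_{F,w}$, so it is isoclinic. Hence the point is basic. At $v_0$ the polarization forces the slope to be $\frac12$.

For the last claim, embed the lattice $\Oo_F^n\subset V_T$ in a self-dual lattice $B$. This is a local problem. It is immediate at split places and is Lemma \ref{lem:selfdual} at ramified ones. At an inert place $v$, all lattices that are maximal among the integral ones are isometric \cite[\S4]{Shim}, and $V_{T,v}\cong V_v$ contains a self-dual one.

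Given $\nu\mid v_0$, take $A_0\in\cM_0^\xi(\bar k)$ and form the Serre tensor product $A=B\otimes_{\Oo_F}A_0$. The positive definite self-dual form on $B$ gives $A$ a principal polarization, and the basis of $\Oo_F^n$ gives a tuple $\bx$ with Gram matrix $T$. We have $\Lie A\cong(\Lie A_0)^n$. So \ref{H1} holds because $\varphi_0\equiv\bar\varphi_0$ modulo $\nu$. Condition \ref{H2} holds because $\varpi_w$ is nilpotent on the $a_{w,\psi}$-dimensional space $\Lie_{w,\psi}A_0$. Condition \ref{H3} was checked above.
\end{proof}

\subsection{Proof of Theorem \ref{thm:global}}
Fix $\nu\mid v_0$ and $z=(A_0,A,\bx)\in\cZ(T)(\bar k)$. By Proposition \ref{prop:support}, it remains to show that the complete local ring of $\cZ(T)_{\bar k}$ at $z$ has dimension $\frac12\fd(L_{v_0})$.

The groups $Y=A_0[v_0^\infty]$ and $A[v_0^\infty]$ are absolute triples for $F_{v_0}/F_{0,v_0}$. For a $\bar k$-algebra $R$, let $\cZ^\abs(R)$ be the set of isomorphism classes of pairs $(X,\by)$, where $X$ is an absolute triple of rank $n$ over $R$ and $\by\colon Y_R^n\to X$ is $\Oo_{F,v_0}$-linear with Gram matrix $T$. The point $z$ gives a point $z'=(A[v_0^\infty],\bx)$ of $\cZ^\abs$.

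This functor is a projective $\bar k$-scheme. Indeed, $\by$ is an isogeny whose degree depends only on $T$. The pair is determined by $\ker\by$, a finite locally free subgroup of fixed order in a fixed torsion subgroup of $Y^n$. Such subgroups form a closed subscheme of a Grassmannian. That the action and the polarization descend to the quotient is a closed condition \cite[Proposition 2.9]{RZ}, and so are the conditions on the Lie algebra.

\smallskip
\emph{Step 1: the complete local rings of $\cZ(T)_{\bar k}$ at $z$ and of $\cZ^\abs$ at $z'$ are isomorphic.}
Consider deformations of $z$ over Artinian local $\bar k$-algebras. Since $\cM_0^\xi$ is \'etale, $A_0$ stays constant. By the Serre--Tate theorem, deforming $A$ with its additional structures is the same as deforming $\prod_{w\mid p}A[w^\infty]$ with these structures.

Let $w\nmid v_0$. By \ref{H2} and Lemma \ref{lem:Hodge}, the Hodge filtration of a deformation of $A[w^\infty]$ must be $\bigoplus_\psi\varpi_w^{a_{w,\psi}}D_\psi$. Applying Grothendieck--Messing theory to successive square-zero thickenings, we see that the constant deformation is the only one allowed. The polarization and $\bx$ extend uniquely to these constant factors. Condition \ref{H3} concerns only the closed point, and what remains of \ref{H1} and \ref{H2} says that the factor at $v_0$ is an absolute triple. So $z$ and $z'$ have the same deformation functor.

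\smallskip
\emph{Step 2: $\cZ^\abs$ has pure dimension $\frac12\fd(L_{v_0})$.}
Define $\cN$ and $\bV$ using $\bX=A[v_0^\infty]^\rel$ and $\bY=Y^\rel$. The $x_i^\rel$ span a lattice $L\subset\bV$ with Gram matrix $T$, so $L\cong L_{v_0}$. For perfect $R$, Proposition \ref{prop:perfect} gives a functorial bijection
\[
\cZ^\abs(R)\longrightarrow\cZ(L)(R)=\cZ(L)_\red(R),\qquad
(X,\by)\longmapsto\bigl(X^\rel,\ \bx^\rel\circ(\by^\rel)^{-1}\bigr).
\]
The quasi-isogeny respects the polarizations because $\bx$ and $\by$ have the same Gram matrix, and the inverse map is given by $\by^\rel=\varrho^{-1}\circ\bx^\rel$. Hence $\cZ^\abs$ and $\cZ(L)_\red$ have isomorphic perfections, so they are homeomorphic. Theorem \ref{thm:local}(iii) now gives Step 2, and with Step 1 this proves the theorem. \qed

\end{document}
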